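# A Short Proof of the Covert Capacity of MIMO Channels under a Variational Distance Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Bloch determined the covert capacity of the multiple-input multiple-output (MIMO) Gaussian channel under variational distance, together with a key throughput that suffices to attain it. A short, self-contained proof of their theorem is given. It rests on Chebyshev's inequality for a Gaussian log-likelihood ratio and on the ordinary central limit theorem, applied to pure noise only. The same tools show that their key throughput cannot be reduced.

## I. Introduction

A covert transmitter must be understood by its receiver while leaving a warden unsure that anything was sent. Over $n$ uses of a noisy channel, this limits the message to order $\sqrt n$ nats, which is the *square-root law* of Bash, Goeckel, and Towsley [1]. The best constant, called the *covert capacity*, was first found with covertness measured by relative entropy [2], [3]. MIMO channels were studied under that metric in [4], [5].

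Variational distance describes the warden's best test exactly, but it does not split into a sum over channel uses. The corresponding capacity was found for binary-input discrete channels in [6], for scalar Gaussian channels in [7], and for MIMO Gaussian channels by Wang and Bloch [8]. In the discrete case, the second-order term is now known as well [9]. The only proof of the MIMO theorem known to us is that of [8]. It applies the Berry–Esseen theorem four times, extracts a low-power sub-code for Fano's inequality, imports a lemma that rearranges codewords among keys, and solves a perturbed power-allocation problem.

We keep the warden's statistic and the signal amplitudes of [8], and remove all of these steps through three changes.

1. The converse starts at the receiver. Reliability forces *almost every* codeword to have high energy, so one test detects the whole code.
2. The key only flips the signs of a single codebook. All keys then have the same error probability, and the codewords remain pairwise independent, which suffices for covertness.
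3. The covertness constraint is first met only in the limit, by a one-sided bound on a likelihood ratio. A vanishing fraction of zero codewords then makes it exact.

Section IV compares the two proofs and credits the individual ingredients. It also gives a converse for the key throughput, which [8] left open and which the proof of the main theorem does not use.

## II. Channel Model

### A. Notation

Logarithms are natural, $(t)^+=\max(t,0)$, and $Q$ is the standard Gaussian tail function. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm, and $\odot$ is the entrywise product. The variational distance is $\mathbb V(P,P')=\sup_{\mathcal E}|P(\mathcal E)-P'(\mathcal E)|$. If $P$ has density $L$ with respect to $P'$, then
$$\mathbb V(P,P')=\mathbb E_{P'}\big[(1-L)^+\big].\tag{1}$$

### B. System Model

When Alice sends $\mathbf x\in\mathbb R^m$, the receiver Bob observes $\mathbf y=\mathbf H_b\mathbf x+\mathbf n_b$ and the warden Willie observes $\mathbf z=\mathbf H_w\mathbf x+\mathbf n_w$. The noises are white and Gaussian, with variances $\sigma_b^2$ and $\sigma_w^2$. Both matrices are known to all parties and have rank $m$. As in [8], the result is expressed through their generalized singular value decomposition
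$$\mathbf H_b=\mathbf U_b\mathbf\Lambda_b\mathbf V^\intercal,\qquad \mathbf H_w=\mathbf U_w\mathbf\Lambda_w\mathbf V^\intercal .$$
Here $\mathbf U_b,\mathbf U_w$ have orthonormal columns, $\mathbf V$ is invertible, and $\mathbf\Lambda_b,\mathbf\Lambda_w$ are diagonal with positive entries $\lambda_{b,j},\lambda_{w,j}$.

Take $\sigma_w^{-1}\mathbf\Lambda_w\mathbf V^\intercal\mathbf x$ as the input, and $\sigma_b^{-1}\mathbf U_b^\intercal\mathbf y$ and $\sigma_w^{-1}\mathbf U_w^\intercal\mathbf z$ as the outputs. The discarded output components are independent noise. They do not affect the variational distance, and they give Bob only local randomness, which our converse allows. Over $n$ uses, the channel becomes
$$\mathbf Y=\mathbf G^{1/2}\mathbf X+\mathbf N,\qquad \mathbf Z=\mathbf X+\mathbf N,\qquad \mathbf G=\operatorname{diag}(g_j),\quad g_j=\frac{\sigma_w^2\lambda_{b,j}^2}{\sigma_b^2\lambda_{w,j}^2}.\tag{2}$$
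Signals are now $m\times n$ matrices, and $\mathbf N$ has independent standard Gaussian entries. One symbol serves for both noises because only the marginal channels matter. We write $B(\mathbf x)=\|\mathbf G^{1/2}\mathbf x\|^2$ for the energy that Bob receives.

### C. Problem Formulation

A code consists of codewords $\mathbf x_{\ell s}$, with $1\le\ell\le M$ and $1\le s\le K$, and a decoder. Alice either stays silent, so that $\mathbf X=\mathbf 0$, or sends $\mathbf X=\mathbf x_{WS}$. The message $W$ and the key $S$ are independent and uniform. From $(\mathbf Y,S)$, Bob either outputs a message $\widehat W$ or declares silence, and the latter is an error if Alice transmitted. The probability of error is
$$P_e=\max_s\mathbb P(\widehat W\ne W\mid S=s)+\mathbb P(\text{Bob outputs a message}\mid\text{Alice is silent}).$$
Willie knows the code but not the key. The law of $\mathbf Z$ is $\widehat Q^n$ when Alice transmits and $Q_0^{\otimes n}$ when she is silent.

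**Definition 1.** Fix $\delta\in(0,1)$ and define $d>0$ by $\delta=1-2Q(d)$. A throughput $r\geq0$ is *achievable with key throughput* $k\ge0$ if some sequence of codes satisfies
$$\liminf_{n\to\infty}\frac{\log M}{d\sqrt n}\ge r,\qquad \limsup_{n\to\infty}\frac{\log MK}{d\sqrt n}\le r+k,\qquad P_e\to0,\qquad \mathbb V(\widehat Q^n,Q_0^{\otimes n})\le\delta .$$
The covert capacity $C_{\rm covert}$ is the supremum of the achievable $r$.

## III. Main Results

**Theorem 2** (Wang and Bloch [8]). *We have*
$$C_{\rm covert}=\frac{\sigma_w^2}{\sigma_b^2}\sqrt{2\operatorname{tr}(\mathbf\Lambda_b^4\mathbf\Lambda_w^{-4})},$$
*and this throughput is achievable with key throughput*
$$R_{\rm key}=\sqrt{\frac{2}{\operatorname{tr}(\mathbf\Lambda_b^4\mathbf\Lambda_w^{-4})}}\left(\operatorname{tr}(\mathbf\Lambda_b^2\mathbf\Lambda_w^{-2})-\frac{\sigma_w^2}{\sigma_b^2}\operatorname{tr}(\mathbf\Lambda_b^4\mathbf\Lambda_w^{-4})\right)^+ .$$

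Put
$$C=\Big(2\sum_j g_j^2\Big)^{1/2},\qquad C_w=\frac2C\sum_j g_j .$$
By (2), the theorem says that $C_{\rm covert}=C$ and $R_{\rm key}=(C_w-C)^+$. It therefore follows from Propositions 3 and 6 below. Both rest on two facts about the noise.

First, the law of $\mathbf u+\mathbf N$ has density $L_{\mathbf u}(\mathbf y)=\exp(\langle\mathbf u,\mathbf y\rangle-\frac12\|\mathbf u\|^2)$ with respect to the law of $\mathbf N$. That is, for $f\ge0$,
$$\mathbb E[f(\mathbf u+\mathbf N)]=\mathbb E[L_{\mathbf u}(\mathbf N)f(\mathbf N)].\tag{3}$$
Since $\log L_{\mathbf u}(\mathbf u+\mathbf N)=\frac12\|\mathbf u\|^2+\langle\mathbf u,\mathbf N\rangle$, Chebyshev's inequality gives
$$\mathbb P\Big(\big|\log L_{\mathbf u}(\mathbf u+\mathbf N)-\tfrac12\|\mathbf u\|^2\big|\ge t\Big)\le\frac{\|\mathbf u\|^2}{t^2}.\tag{4}$$

Second, define the weighted energy
$$T(\mathbf z)=\frac1{C\sqrt n}\sum_{i=1}^n\sum_{j=1}^m g_j(z_{ji}^2-1).$$
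At $\mathbf z=\mathbf N$, the inner sums are i.i.d. with mean zero and variance $C^2$. By the central limit theorem,
$$T(\mathbf N)\to\xi\sim\mathcal N(0,1)\quad\text{in distribution}.\tag{5}$$

### A. Converse Proof

**Proposition 3.** *If a sequence of codes satisfies $P_e\to0$ and $\mathbb V(\widehat Q^n,Q_0^{\otimes n})\le\delta$, then $\limsup\frac{\log M}{d\sqrt n}\le C$.*

*Proof.* Suppose not. After passing to a subsequence, we have $\liminf n^{-1/2}\log M>aC$ for some $a>d$.

*a) Reliability forces high energy.* The first lemma is a change of measure at Bob, proved in Appendix A.

**Lemma 4.** *If $P_e\to0$ and $0<\rho<\liminf n^{-1/2}\log M$, then $\mathbb P\big(B(\mathbf x_{WS})<2\rho\sqrt n\big)\to0$.*

*b) High energy is detected.* Willie raises an alarm when $T(\mathbf Z)>d$. A codeword essentially shifts $T$ by $B(\mathbf x)/(C\sqrt n)$, which gives the second lemma, proved in Appendix B.

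**Lemma 5.** *Let $a>d$. Uniformly over all $\mathbf x$ with $B(\mathbf x)\ge2aC\sqrt n$,*
$$\mathbb P\big(T(\mathbf x+\mathbf N)>d\big)\ge1-Q(a)-o(1).$$

*c) Lower bound on the variational distance.* By Lemma 4 with $\rho=aC$, Lemma 5 applies to all but a vanishing fraction of the codewords. Together with (5), this gives
$$\delta\ge\widehat Q^n(T>d)-Q_0^{\otimes n}(T>d)\ge1-Q(a)-Q(d)-o(1).\tag{6}$$
This is impossible, because $Q(a)<Q(d)$ and $\delta=1-2Q(d)$. ∎

### B. Achievability Proof

**Proposition 6.** *There is a sequence of codes with $P_e\to0$, $\mathbb V(\widehat Q^n,Q_0^{\otimes n})\le\delta$, and*
$$\frac{\log M}{d\sqrt n}\to C,\qquad\frac{\log MK}{d\sqrt n}\to\max(C,C_w).$$

*Proof.* *a) Random code generation.* Let $\mathcal A$ be the set of $m\times n$ matrices whose entries in row $j$ are $\pm\alpha_j$, where
$$\alpha_j^2=\frac{4d\,g_j}{C\sqrt n}.$$
Every $\mathbf x\in\mathcal A$ satisfies
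$$\tfrac12B(\mathbf x)=I_b:=dC\sqrt n,\qquad \tfrac12\|\mathbf x\|^2=I_w:=dC_w\sqrt n .$$
Set
$$M=\big\lceil e^{I_b-2n^{1/3}}\big\rceil,\qquad K=\big\lceil M^{-1}e^{I_w+2n^{1/3}}\big\rceil .$$
Then $MK$ lies between the maximum and the sum of $M$ and $e^{I_w+2n^{1/3}}$, so both limits in the proposition hold.

Draw $\mathbf c_1,\dots,\mathbf c_M$ uniformly from $\mathcal A$ and sign patterns $\mathbf e_1,\dots,\mathbf e_K$ uniformly from $\{\pm1\}^{m\times n}$, all independently. The codewords are
$$\mathbf x_{\ell s}=\mathbf e_s\odot\mathbf c_\ell .$$
They are uniform on $\mathcal A$ and *pairwise independent*. To see this for two codewords with different messages, condition on the sign patterns. For two with the same message $\ell$, condition on $\mathbf c_\ell$.

*b) Reliability.* Let $\mathbf u_\ell=\mathbf G^{1/2}\mathbf c_\ell$ and $\tau_b=e^{I_b-n^{1/3}}$. Bob outputs $\ell$ if it is the only index with $L_{\mathbf u_\ell}(\mathbf e_S\odot\mathbf Y)>\tau_b$, and otherwise declares silence.

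For any fixed code and key $s$, the matrix $\mathbf e_s\odot\mathbf Y$ has the law of $\mathbf u_W+\mathbf N$, or of $\mathbf N$ if Alice is silent. Hence *the error probability does not depend on the key*, and the maximum in $P_e$ disappears. A union bound, given in Appendix C, yields the following.

**Lemma 7.** *Averaged over the random code, $\mathbb E[P_e]\to0$.*

*c) Covertness.* The density of $\widehat Q^n$ with respect to $Q_0^{\otimes n}$ and its mean over the random code are
$$\widehat L=\frac1{MK}\sum_{\ell,s}L_{\mathbf x_{\ell s}},\qquad \bar L=\frac1{|\mathcal A|}\sum_{\mathbf x\in\mathcal A}L_{\mathbf x}.$$
By (1),
$$\mathbb V(\widehat Q^n,Q_0^{\otimes n})\le\mathbb E\big[(1-\bar L(\mathbf N))^+\big]+\Delta,\qquad \Delta:=\mathbb E_{\mathbf N}\big[(\bar L(\mathbf N)-\widehat L(\mathbf N))^+\big].\tag{7}$$
Only $\Delta$ depends on the code. Appendix D bounds both terms.

**Lemma 8.** *We have* (i) $\limsup\mathbb E[(1-\bar L(\mathbf N))^+]\le\delta$, *and* (ii) $\mathbb E[\Delta]\to0$.

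*d) Choice of a code.* For each $n$, fix a code for which $P_e+\Delta$ is at most its mean. Then $P_e\to0$, and by (7) the distance $v_n=\mathbb V(\widehat Q^n,Q_0^{\otimes n})$ satisfies $\limsup v_n\le\delta$.

Enlarge the message set to size $M'=\lceil M\max(1,v_n/\delta)\rceil$, so that $M'/M\to1$. Encode each new message as $\mathbf 0$ under every key, and keep the decoder. Willie's law becomes
$$\frac M{M'}\widehat Q^n+\Big(1-\frac M{M'}\Big)Q_0^{\otimes n},$$
whose distance from $Q_0^{\otimes n}$ is $v_nM/M'\le\delta$. The error probability grows by at most $1-M/M'\to0$, and the two limits are unchanged. ∎

## IV. Comparison and Discussion

The table shows what replaces each part of the original proof.

| Step | Proof in [8] | Present proof |
|---|---|---|
| Message size | Low-power sub-code, pigeonhole over keys, Fano's inequality, single-letter bound | One change of measure on the whole code |
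| Willie's test | Two Berry–Esseen estimates, with moments for each codeword | (5) and Chebyshev's inequality |
| Worst key | Rearrangement lemma of [7] | Sign symmetry |
| Covertness of the i.i.d. input | Two more Berry–Esseen estimates and six moment expansions | (5) again and one inequality for $\log\cosh$ |
| Meeting $\delta$ exactly | Power back-off and sensitivity analysis | Zero codewords |

We give up the fast decay of the error probability obtained in [8], which Theorem 2 does not assert. We also do not treat the separate compound-channel extension of [8].

The ingredients have precedents. Energy detection, antipodal signaling, and masking a public code with a secret pattern all appear in [1]. Lemma 4 is the classical change-of-measure converse [10], whose method was applied to covert discrete channels in [6]. Lemmas 7 and 8(ii) are the usual threshold-decoding and resolvability arguments [3], [11], [12], and the latter is well known to need only pairwise independence. Lemma 8(i) is a one-sided form of Le Cam's local asymptotic normality [13]. Writing the distance as the mean of a continuous function of the log-likelihood ratio is also the starting point of [9]. Zero codewords were used in [6] to show that the strong converse fails for average error; see also [14]. Our contribution is the arrangement that makes the steps in the middle column unnecessary.

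The converse also adapts to the key. Such bounds are known for discrete channels under relative entropy [3], [6], but [8] reports finding none for the present problem.

**Proposition 9.** *If $C$ is achievable with key throughput $k$, then $k\ge R_{\rm key}$.*

*Proof.* Otherwise we can fix $\kappa$ with $C+k<\kappa<C_w$. Let $C_t$ and $T_t$ be $C$ and $T$ with every $g_j$ replaced by $g_j-t$. The derivative of $C_t$ at $t=0$ is $-C_w$. Hence there are $t\in(0,\min_jg_j)$ and $r\in(0,C)$ such that
$$a:=d\,(r-t\kappa)/C_t>d.$$
Both (5) and Lemma 5 hold for arbitrary positive gains, so they apply to $T_t$.

Let Willie raise an alarm if $T_t(\mathbf Z)>d$, or if $L_{\mathbf x_{\ell s}}(\mathbf Z)>nMK$ for some $(\ell,s)$. By (5) and Markov's inequality, his false-alarm probability is at most $Q(d)+o(1)$. By Lemma 4, all but a vanishing fraction of the codewords satisfy $B(\mathbf x)\ge2rd\sqrt n$. Such a codeword falls into one of two cases.

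- If $\|\mathbf x\|^2\ge2\kappa d\sqrt n$, then $\log(nMK)\le(\frac12-\eta)\|\mathbf x\|^2$ for some fixed $\eta>0$ and all large $n$. By (4), the second test fires with probability $1-O(n^{-1/2})$.
- Otherwise $B(\mathbf x)-t\|\mathbf x\|^2\ge2aC_t\sqrt n$. By Lemma 5, the first test fires with probability at least $1-Q(a)-o(1)$.

Thus $\delta\ge1-Q(a)-Q(d)-o(1)$, which is the same contradiction as in (6). ∎

## Appendix A: Proof of Lemma 4

Let $\mathbf U=\mathbf G^{1/2}\mathbf x_{WS}$ and $\tau=e^{\rho\sqrt n+n^{1/3}}$, so that $\tau/M\to0$. If the decoder, randomized or not, is given $\mathbf N$ in place of $\mathbf Y=\mathbf U+\mathbf N$, its output is independent of $W$. It is then correct with probability at most $1/M$. Applying (3) conditionally on $(W,S)$ gives
$$\mathbb P\big(\widehat W=W,\ L_{\mathbf U}(\mathbf Y)\le\tau\big)\le\tau/M .$$
Hence $\mathbb P(L_{\mathbf U}(\mathbf Y)\le\tau)\le P_e+\tau/M\to0$. On the other hand, given any codeword with $\|\mathbf U\|^2<2\rho\sqrt n$, this event has probability at least $1-2\rho n^{-1/6}$, by (4) with $t=n^{1/3}$. The fraction of such codewords must therefore vanish. ∎

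## Appendix B: Proof of Lemma 5

Expanding the squares gives
$$T(\mathbf x+\mathbf N)=T(\mathbf N)+\frac{B(\mathbf x)+2\langle\mathbf G\mathbf x,\mathbf N\rangle}{C\sqrt n}.$$
The variable $\langle\mathbf G\mathbf x,\mathbf N\rangle$ has mean zero and variance at most $B(\mathbf x)\max_jg_j$. Let $\eta=(a-d)/(2a)$. By Chebyshev's inequality, $2\langle\mathbf G\mathbf x,\mathbf N\rangle\ge-\eta B(\mathbf x)$ except with probability at most
$$\frac{4\max_jg_j}{\eta^2B(\mathbf x)}=O(n^{-1/2}),$$
uniformly in $\mathbf x$. Outside this exceptional event,
$$T(\mathbf x+\mathbf N)\ge T(\mathbf N)+2a(1-\eta)=T(\mathbf N)+a+d.$$
By (5), $\mathbb P(T(\mathbf N)>-a)\to1-Q(a)$. ∎

## Appendix C: Proof of Lemma 7

Note that $M/\tau_b\to0$. There are three ways to err.

- *Alice is silent and some index passes the threshold.* Since $\mathbb E[L_{\mathbf u}(\mathbf N)]=1$, Markov's inequality bounds the probability by $M/\tau_b$.
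- *The transmitted index fails.* By (4), this has probability at most $2I_bn^{-2/3}\to0$.
- *A wrong index passes.* For $\ell'\ne\ell$ we have $L_{\mathbf u_{\ell'}}(\mathbf u_\ell+\mathbf N)=e^{\langle\mathbf u_{\ell'},\mathbf u_\ell\rangle}L_{\mathbf u_{\ell'}}(\mathbf N)$. Its mean over the noise and the code is
$$\prod_j\cosh^n(g_j\alpha_j^2)\le\exp\Big(\frac n2\sum_jg_j^2\alpha_j^4\Big),$$
and the right side does not depend on $n$. By Markov's inequality and the union bound, the probability is $O(M/\tau_b)$. ∎

## Appendix D: Proof of Lemma 8

(i) Averaging over the signs gives $\bar L(\mathbf z)=\prod_{i,j}e^{-\alpha_j^2/2}\cosh(\alpha_jz_{ji})$. Since $(\log\cosh t)''=1-\tanh^2t\ge1-t^2$, we have $\log\cosh t\ge t^2/2-t^4/12$ for all real $t$. Therefore
$$\log\bar L(\mathbf N)\ge2d\,T(\mathbf N)-\frac{4d^2}{3C^2}\cdot\frac1n\sum_{i,j}g_j^2N_{ji}^4 .$$
By the law of large numbers, $\frac1n\sum_{i,j}g_j^2N_{ji}^4\to3C^2/2$ in probability. By (5), the right side then converges in distribution to $2d\xi-2d^2$. The function $t\mapsto(1-e^t)^+$ is bounded, continuous, and nonincreasing, so
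$$\limsup\mathbb E\big[(1-\bar L(\mathbf N))^+\big]\le\mathbb E\big[(1-e^{2d\xi-2d^2})\mathbf 1\{\xi<d\}\big]=\mathbb P(\xi<d)-\mathbb P(\xi+2d<d).$$
The equality is (3) in dimension one. The last expression equals $1-2Q(d)=\delta$.

(ii) Let $\tau_w=e^{I_w+n^{1/3}}$ and $L'_{\mathbf x}=L_{\mathbf x}\mathbf 1\{L_{\mathbf x}\le\tau_w\}$. Define $\widehat L'$ and $\bar L'$ like $\widehat L$ and $\bar L$, using $L'_{\mathbf x}$ in place of $L_{\mathbf x}$. Since $\widehat L\ge\widehat L'$ and $\bar L\ge\bar L'$,
$$(\bar L-\widehat L)^+\le(\bar L-\bar L')+|\bar L'-\widehat L'| .$$
Evaluate at $\mathbf N$ and average over the noise and the code. Let $\mathbf X$ be uniform on $\mathcal A$ and independent of $\mathbf N$. By (3) and (4), the first term has mean
$$\mathbb P\big(L_{\mathbf X}(\mathbf X+\mathbf N)>\tau_w\big)\le2I_wn^{-2/3}\to0 .$$
Given $\mathbf N$, the variable $\widehat L'$ is an average of $MK$ pairwise independent terms with mean $\bar L'$. Hence
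$$\mathbb E\big[(\bar L'-\widehat L')^2\big]\le\frac{\mathbb E[L'_{\mathbf X}(\mathbf N)^2]}{MK}\le\frac{\tau_w\,\mathbb E[L_{\mathbf X}(\mathbf N)]}{MK}\le e^{-n^{1/3}},$$
so the mean of the second term vanishes as well. ∎
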